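\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F_2}
\newcommand\Rinf{R_{\infty}}
\newcommand\Gs{\Gamma(S)}
\newcommand\ph{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Twisted conjugacy and height]{Twisted conjugacy and height for groups quasi-isometric to generalized solvable Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taback and Wong proved that if a finitely generated group is quasi-isometric to a generalized solvable Baumslag-Solitar group $\Gs$, then each of its automorphisms has infinitely many twisted conjugacy classes. We give a short, self-contained proof which uses no rigidity theorem and no action on a tree. The top cohomology of $\Gs$ consists of finite unions of arithmetic progressions, and this forces every quasi-isometry to preserve a height function. The integers in $S$ need not be relatively prime.
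\end{abstract}

\maketitle

\section{Introduction}

Nielsen theory divides the fixed points of a selfmap of a compact manifold into classes. If the map induces $\ph$ on the fundamental group, these classes are indexed by the $\ph$-twisted conjugacy classes, whose number is the Reidemeister number $R(\ph)$. This number is an upper bound for the Nielsen number, and for many spaces it can be used to compute it. One therefore wants to know when it is finite. A group for which it is infinite for every automorphism is said to have {\em property $\Rinf$}.

Non-elementary hyperbolic groups have this property, by work of G. Levitt and M. Lustig \cite{ll} and A. Fel'shtyn \cite{f}. Fel'shtyn and D. Gon\c calves \cite{fg} established it for Baumslag-Solitar groups, among them $BS(1,n)$ with $n\ge 2$. In 2006, J. Taback and P. Wong \cite{two} considered the groups
\begin{equation}\label{eq:pres}
\Gs=\langle a,t_1,\dots,t_k \mid t_it_j=t_jt_i,\ t_i^{-1}at_i=a^{n_i}\rangle ,
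\end{equation}
where $S=(n_1,\dots,n_k)$ consists of pairwise relatively prime positive integers, not all equal to $1$. They proved that every finitely generated group $G$ quasi-isometric to $\Gs$ has property $\Rinf$. W. Sgobbi and Wong \cite{sw} later treated groups of this form and their finite index subgroups by means of BNS invariants.

The proof in \cite{two} starts from the description of the quasi-isometry group of $\Gs$ by Taback and K. Whyte \cite{tw}. That description depends on the theorem of B. Kleiner and B. Leeb on products of buildings \cite{kl} and on the work of B. Farb and L. Mosher on $BS(1,n)$ \cite{fm}. The proof goes on to show that $G$ has finite center, converts quasi-actions on trees into actions by the theorem of Mosher, M. Sageev and Whyte \cite{msw}, and follows Reidemeister numbers through three group extensions.

In this paper we prove the theorem directly from the presentation \eqref{eq:pres}, assuming only elementary facts about CW complexes. The group $\Gs$ acts on $\Q$ by affine maps, and the {\em height} of an element is the logarithm of its slope. Let $E$ be the stabilizer of the subset $\Z\subset\Q$. There are three steps.
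\begin{enumerate}
\item A nonzero compactly supported cohomology class of top degree is a finite union of arithmetic progressions. The elements carrying one such set to another stay near $E$, so quasi-isometries preserve the cosets of $E$.
\item The difference in height between two cosets can be read from the multiplicities of bounded maps between them. So quasi-isometries preserve height, up to a translation and a bounded error.
\item Pulled back to $G$, the height is therefore bounded on each twisted conjugacy class. It is unbounded on $G$, so there are infinitely many classes.
\end{enumerate}
The result, Theorem \ref{thm:main}, holds for any positive integers $n_1,\dots,n_k$ which are not all $1$. The case where they have common factors is not treated in \cite{tw} or \cite{two}.

Several of the ideas come from earlier work. For relatively prime $n_i\ge2$, the preservation of cosets and of height is due to Farb and Mosher \cite{fm} when $k=1$, and to Taback and Whyte \cite{tw} in general. Lemmas 4.1 and 4.2 of \cite{tw} push forward the fundamental classes of hyperplanes in the product of $\R$ with $k$ trees and then intersect hyperplanes. Our first step is a dual argument, in which the progressions replace both the trees and the intersections. A. Margolis \cite{ma} proves a related result for commensurated subgroups whose coset space has infinitely many ends. The second step is a counting version of Whyte's argument with closest point projections in Section 4 of \cite{wh}. The third uses the quasimorphism criterion of F. Fournier-Facio, H. Iveson, A. Martino, Sgobbi and Wong \cite{fimsw}. Obtaining a quasimorphism from a quasi-action which preserves height is also a known device; see for instance \cite{dn}. We prove everything that we use.

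\section{Background on twisted conjugacy and quasimorphisms}

Let $\ph$ be an endomorphism of a group $G$. Elements $x,y\in G$ are {\em $\ph$-twisted conjugate} if $y=gx\ph(g)^{-1}$ for some $g\in G$, and $R(\ph)$ is the number of equivalence classes. The following lemma is Theorem 8.1.3 of \cite{fimsw}, without the assumption of homogeneity.

\begin{lemma}\label{lemma:criterion}
Suppose there are an unbounded function $q:G\to\R$ and a constant $D$ such that
$$|q(gx)-q(g)-q(x)|\le D\quad\text{and}\quad |q(\ph(x))-q(x)|\le D$$
for all $g,x\in G$. Then $R(\ph)=\infty$.
\end{lemma}

\begin{proof}
Suppose $y\ph(g)=gx$. The value of $q$ at this element is within $2D$ of $q(y)+q(g)$, and within $D$ of $q(g)+q(x)$. Hence $|q(y)-q(x)|\le 3D$. Thus $q$ is bounded on each class, and finitely many classes cannot cover $G$.
\end{proof}

\section{Background on quasi-isometries and cohomology}\label{sec:qi}

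Finitely generated groups carry left invariant word metrics $d$. Since distinct points are at distance at least $1$, the usual definition of a quasi-isometry can be put in the following form.

\begin{definition}
A map $f$ between finitely generated groups is a {\em $K$-quasi-isometry} if there is a map $\bar f$ in the opposite direction such that $f$ and $\bar f$ are $K$-Lipschitz, and $\bar ff$ and $f\bar f$ move each point at most $K$.
\end{definition}

The coarse inverse $\bar f$ is then a $K$-quasi-isometry too, and
\begin{equation}\label{eq:proper}
d(x,y)\le K\,d(f(x),f(y))+2K .
\end{equation}

Let $B$ be a finite aspherical CW complex of dimension $n\ge 1$ with one vertex and one $n$-cell. Let $\Gamma=\pi_1(B)$, and let $X$ be the universal cover, whose vertices we identify with $\Gamma$. Choose a lift $\tau$ of each cell of $B$, and say that the cell $x\tau$ {\em lies at} $x\in\Gamma$. Let $C_j$ be the space of finite sums of $j$-cells of $X$ with coefficients in the field $\F$ of two elements. Let $\delta:C_{j-1}\to C_j$ be the transpose of the boundary map $\partial$, with respect to the bases of cells. The group $\Gamma$ acts on
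$$M=C_n/\delta C_{n-1},$$
which is the top cohomology of $X$ with compact supports. We write $\sigma$ for the chosen $n$-cell and $\mu\in M$ for its class.

The next lemma is the standard argument, going back to Gersten \cite{g}, that this cohomology is a quasi-isometry invariant. We only keep track of supports.

\begin{lemma}\label{lemma:transport}
For each $K$ there is a finite set $W\subset M$ with the following property. For every $K$-quasi-isometry $f:\Gamma\to\Gamma$ there is an injective linear map $f_*:M\to M$ such that
$$f_*(x\mu)\in x'W\quad\text{whenever}\quad d(f(x),x')\le K .$$
\end{lemma}

\begin{proof}
Say that a linear map of chains {\em follows $f$ within $r$} if it sends each cell lying at $x$ to a sum of cells lying within $r$ of $f(x)$. We construct a chain map $F$ which follows $f$ within a constant $r$ depending only on $K$. On vertices let $F=f$. Suppose $F$ is defined in degrees less than $j$, and let $c$ be a $j$-cell lying at $x$. Then $f(x)^{-1}F(\partial c)$ is a reduced cycle whose cells lie in a ball about $1$ of radius depending only on $K$. There are finitely many such cycles, and each is a boundary because $X$ is contractible. Fix a filling of each, and let $F(c)$ be the translate by $f(x)$ of the appropriate filling.

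Construct $\bar F$ from $\bar f$ in the same way. Then $\bar FF$ follows the identity. The same induction, with $Hc$ chosen to fill the cycle $\bar FFc+c+H\partial c$, gives maps $H:C_j\to C_{j+1}$ which follow the identity and satisfy $\bar FF=1+\partial H+H\partial$. Since $C_{n+1}=0$, we have $\bar FF=1+H\partial$ on $C_n$.

By \eqref{eq:proper}, a given cell occurs in the images of only finitely many cells under $F$, $\bar F$ and $H$. So the transposes of these maps take finite sums to finite sums. The transposes $F^T$ and $\bar F^T$ commute with $\delta$ and hence act on $M$. On $C_n$ we have $F^T\bar F^T=1+\delta H^T$, so the map $f_*$ induced on $M$ by $\bar F^T$ is injective.

Finally, if $y\sigma$ occurs in $\bar F^T(x\sigma)$ then $d(x,\bar f(y))\le r$, and therefore $d(x',y)\le Kr+2K$. We take $W$ to be the $\F$-span of the finitely many classes $g\mu$ with $d(1,g)\le Kr+2K$.
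\end{proof}

\section{The groups $\Gs$ and arithmetic progressions}

From now on $S=(n_1,\dots,n_k)$ is any list of positive integers, and $\Gamma=\Gs$ is given by \eqref{eq:pres}. For $v\in\Z^k$ put $\lambda(v)=n_1^{v_1}\cdots n_k^{v_k}$. We identify $\Gamma$ with the group of pairs $(b,v)\in\Z[\frac1{n_1\cdots n_k}]\times\Z^k$ under the product
$$(b,v)(b',v')=(b+\lambda(v)b',\,v+v'),$$
by sending $a$ to $(1,0)$ and $t_i$ to $(0,-e_i)$. This homomorphism is clearly onto. It is injective because the relations put every element in the form $wa^mw'^{-1}$, with $w$ and $w'$ positive words in the $t_i$.

The element $g=(b,v)$ acts on $\Q$ by $\xi\mapsto b+\lambda(v)\xi$. We call $\lambda(g)=\lambda(v)$ its {\em slope} and $h(g)=\log\lambda(g)$ its {\em height}. The height is a homomorphism $\Gamma\to\R$, and so is Lipschitz. The stabilizer of the subset $\Z\subset\Q$ is
$$E=\Z\times L,\qquad\text{where } L=\{v\in\Z^k\mid\lambda(v)=1\}.$$
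When the $n_i$ are pairwise relatively prime and at least $2$, this is just $\langle a\rangle$.

Let $B$ be the quotient of $(\R/\Z)\times[0,1]^k$ in which a point $(z,s)$ with $s_i=1$ is identified with $(n_iz,s-e_i)$. This space is obtained from the circle by forming $k$ successive mapping tori. The mapping torus of a cellular selfmap of an aspherical complex is aspherical, since its infinite cyclic cover is an increasing union of finite mapping telescopes, each homotopy equivalent to the complex. So $B$ is aspherical. Its cells are the images of those faces of the cube $[0,1]\times[0,1]^k$ which contain the origin, and its $2$-skeleton is the presentation complex of \eqref{eq:pres}. Thus Section \ref{sec:qi} applies, with $n=k+1$.

We regard the subsets of $\Q$ as a vector space over $\F$ under symmetric difference, and write $x\Z$ for the image of $\Z$ under $x\in\Gamma$.

\begin{lemma}\label{lemma:progressions}
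The rule $x\mu\mapsto x\Z$ defines an injective, $\Gamma$-equivariant linear map from $M$ to the subsets of $\Q$. It sends each nonzero class to a nonempty finite union of arithmetic progressions with a common step.
\end{lemma}

\begin{proof}
Let $\sigma$ be the lift of the cube whose origin is the vertex $1$. Let $\tau_0$ be its face $z=0$, and $\tau_i$ its face $s_i=0$. These represent the orbits of $k$-cells. The face $z=1$ is $a\tau_0$, and the face $s_i=1$ consists of the cells $t_ia^j\tau_i$ with $0\le j<n_i$. Hence
$$\partial\sigma=(1+a)\tau_0+\sum_{i=1}^k\Big(1+\sum_{j=0}^{n_i-1}t_ia^j\Big)\tau_i .$$
Transposing, we see that $M$ is spanned by the classes $x\mu$, subject only to the relations
\begin{equation}\label{eq:relations}
x\mu=xa^{-1}\mu,\qquad x\mu=\sum_{j=0}^{n_i-1}xa^{-j}t_i^{-1}\mu\quad(1\le i\le k).
\end{equation}
The sets $x\Z$ satisfy these relations, because $a^{-1}\Z=\Z$ and the sets $a^{-j}t_i^{-1}\Z=-j+n_i\Z$ partition $\Z$. So the map is well defined, and it is clearly equivariant.

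The second relation in \eqref{eq:relations} replaces a term $(b,v)\mu$ by terms whose second coordinate is $v+e_i$. Applying it repeatedly, we can write any class as a sum of terms $(b,v)\mu$ with one and the same $v$. By the first relation, such a term depends only on $b$ modulo $\lambda(v)\Z$. After cancelling equal terms in pairs, the remaining progressions $b+\lambda(v)\Z$ are disjoint. If the class is nonzero then some term remains, and the image is nonempty.
\end{proof}

\begin{corollary}\label{cor:near}
If $P,P'\in M$ are nonzero, then $\{g\in\Gamma\mid gP=P'\}$ lies in a bounded neighborhood of $E$.
\end{corollary}

\begin{proof}
View $P$ and $P'$ as subsets of $\Q$. Each has a finite, positive density, meaning the average number of points per unit length. An element $g$ divides density by $\lambda(g)$, so all $g=(b,v)$ with $gP=P'$ have the same slope $\ell$. Moreover $b\in P'-\ell P$. The elements of this set have a common denominator, so $b$ takes finitely many values modulo $\Z$. If $g=(b,v)$ and $g'=(b',v')$ have the same slope and $b'-b\in\Z$, then $g'g^{-1}=(b'-b,v'-v)\in E$. Thus our set is covered by finitely many cosets $Eg$, and $Eg$ lies within $d(1,g)$ of $E$.
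\end{proof}

\section{Quasi-isometries of $\Gs$ preserve height}

We first show that quasi-isometries preserve the left cosets of $E$.

\begin{lemma}\label{lemma:cosets}
For each $K$ there is a constant $\rho$ with the following property. If $f:\Gamma\to\Gamma$ is a $K$-quasi-isometry and $d(f(x),x')\le K$, then $f(xE)$ lies in the $\rho$-neighborhood of $x'E$.
\end{lemma}

\begin{proof}
Let $y\in xE$. Then $y\Z=x\Z$, so $y\mu=x\mu\ne0$ by Lemma \ref{lemma:progressions}. By Lemma \ref{lemma:transport}, the image of this class under $f_*$ is nonzero and lies in both $f(y)W$ and $x'W$. So $x'^{-1}f(y)$ carries one nonzero element of $W$ to another. Since $W$ is finite and depends only on $K$, Corollary \ref{cor:near} puts $x'^{-1}f(y)$ within a distance $\rho=\rho(K)$ of $E$.
\end{proof}

We next recover the height from these cosets. Call a map $\theta$ between subsets of $\Gamma$ {\em bounded} if $\sup_z d(z,\theta(z))<\infty$. Let $m(x,y)$ be the least integer $m$ for which there is a bounded map $xE\to yE$ that is at most $m$-to-one. The bound on $d(z,\theta(z))$ is allowed to depend on $x$ and $y$.

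\begin{lemma}\label{lemma:count}
For all $x,y\in\Gamma$ we have $m(x,y)=\lceil\lambda(y)/\lambda(x)\rceil$.
\end{lemma}

\begin{proof}
After a left translation we may assume that $x=1$. Write $y=(c,w)$ and $\ell=\lambda(y)$, so that $yE=(c+\ell\Z)\times(w+L)$. For $z\in E$ and $z'\in\Gamma$, the element $z^{-1}z'$ is the coordinatewise difference $z'-z$. Hence a map $\theta:E\to yE$ is bounded exactly when $\theta(z)-z$ takes finitely many values.

The map $(b,v)\mapsto(c+\ell\lfloor b/\ell\rfloor,\,w+v)$ is bounded because $\ell$ is rational, and it is at most $\lceil\ell\rceil$-to-one. Conversely, let $\theta$ be bounded and at most $m$-to-one. Then $z\mapsto\theta(z)-y$ maps $\Z\times L$ to $\ell\Z\times L$ and moves points a bounded Euclidean distance. These are lattices spanning the same Euclidean space, and the first is $\ell$ times as dense as the second. Counting points in large balls gives $m\ge\ell$.
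\end{proof}

\begin{theorem}\label{thm:height}
For each $K$ there is a constant $D$ such that every $K$-quasi-isometry $f:\Gamma\to\Gamma$ satisfies
$$\big|\,h(f(y))-h(f(x))-\big(h(y)-h(x)\big)\big|\le D\qquad\text{for all }x,y\in\Gamma .$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemma:cosets} to $f$ with the pair $(x,f(x))$, and to $\bar f$ with the pair $(f(x),x)$. For each $x$ we obtain maps
$$p_x:xE\to f(x)E,\qquad \bar p_x:f(x)E\to xE,$$
which are within $\rho$ of $f$ and $\bar f$ respectively. By \eqref{eq:proper}, each of them is at most $C$-to-one, where $C$ is the number of points in a ball of radius $2K\rho+2K$.

If $\theta:xE\to yE$ is bounded, then so is $p_y\theta\bar p_x:f(x)E\to f(y)E$, since it is a bounded distance from $f\bar f$. Likewise, if $\theta':f(x)E\to f(y)E$ is bounded, then so is $\bar p_y\theta'p_x:xE\to yE$. Therefore
$$C^{-2}\,m(x,y)\le m(f(x),f(y))\le C^2\,m(x,y)\qquad\text{for all }x,y\in\Gamma.$$
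For every $\ell>0$ we have $\ell/2\le\lceil\ell\rceil/\lceil 1/\ell\rceil\le2\ell$. So Lemma \ref{lemma:count} shows that $h(y)-h(x)$ is always within $\log 2$ of $\log m(x,y)-\log m(y,x)$. The theorem follows with $D=\log(4C^4)$.
\end{proof}

\section{Groups quasi-isometric to $\Gs$ have property $\Rinf$}

It remains to pull the height back and apply Lemma \ref{lemma:criterion}. For pairwise relatively prime $n_i$, the following is the main theorem of \cite{two}. It includes the case $G=\Gs$.

\begin{theorem}\label{thm:main}
Let $S=(n_1,\dots,n_k)$ be a list of positive integers, not all equal to $1$. Then every finitely generated group $G$ quasi-isometric to $\Gs$ has property $\Rinf$.
\end{theorem}

\begin{proof}
Choose a quasi-isometry $u:G\to\Gamma$ with $u(1)=1$ and a coarse inverse $\bar u$, and put $q=h\circ u$. Since some $n_i>1$, the homomorphism $h$ is unbounded. As $h$ is Lipschitz and $u$ is coarsely onto, $q$ is unbounded as well.

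Fix $\ph\in Aut(G)$, and let $\psi:G\to G$ be either $\ph$ or left multiplication by some $g\in G$. The first is a quasi-isometry and the others are isometries. Hence the maps $f=u\psi\bar u$ are $K$-quasi-isometries of $\Gamma$ for a single $K$, and the distance from $f(u(x))$ to $u(\psi(x))$ is bounded independently of $x$ and $\psi$. Apply Theorem \ref{thm:height} to $f$ at the points $u(1)$ and $u(x)$. Since $h$ is Lipschitz and $q(1)=0$, we obtain a constant $D'$, independent of $x$ and $\psi$, with
$$|q(\psi(x))-q(\psi(1))-q(x)|\le D' .$$
When $\psi$ is left multiplication by $g$, this is the first inequality of Lemma \ref{lemma:criterion}. When $\psi=\ph$, it is the second. Thus $R(\ph)=\infty$.
\end{proof}

The hypothesis on $S$ is necessary. If every $n_i=1$ then $\Gs=\Z^{k+1}$, and the automorphism $-Id$ has $2^{k+1}$ twisted conjugacy classes.

\begin{thebibliography}{FIMSW}

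\bibitem[DN]{dn}
S. Deng and J. Ni, The modular function of a group quasi-isometric to a horospherical product, preprint, 2026, arXiv:2611.38766.

\bibitem[FM]{fm}
B. Farb and L. Mosher (appendix by D. Cooper), A rigidity theorem for the solvable Baumslag-Solitar groups, {\it Invent. Math.}, Vol. 131 (1998), 419-451.

\bibitem[F]{f}
A. Fel'shtyn, The Reidemeister number of any automorphism of a Gromov hyperbolic group is infinite, {\it Zap. Nauchn. Sem. POMI}, Vol. 279 (2001), 229-241.

\bibitem[FG]{fg}
A. Fel'shtyn and D. Gon\c calves, Twisted conjugacy classes of automorphisms of Baumslag-Solitar groups, arXiv:math/0405590.

\bibitem[FIMSW]{fimsw}
F. Fournier-Facio, H. Iveson, A. Martino, W. Sgobbi and P. Wong, Property $R_\infty$ for groups with infinitely many ends, arXiv:2504.12002.

\bibitem[G]{g}
S.M. Gersten, Quasi-isometry invariance of cohomological dimension, {\it C. R. Acad. Sci. Paris S\'er. I Math.}, Vol. 316 (1993), 411-416.

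\bibitem[KL]{kl}
B. Kleiner and B. Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings, {\it Publ. Math. IH\'ES}, Vol. 86 (1997), 115-197.

\bibitem[LL]{ll}
G. Levitt and M. Lustig, Most automorphisms of a hyperbolic group have very simple dynamics, {\it Ann. Sci. \'Ecole Norm. Sup.}, Vol. 33 (2000), 507-517.

\bibitem[Ma]{ma}
A. Margolis, The geometry of groups containing almost normal subgroups, arXiv:1905.03062.

\bibitem[MSW]{msw}
L. Mosher, M. Sageev and K. Whyte, Quasi-actions on trees I. Bounded valence, {\it Ann. of Math.} (2), Vol. 158 (2003), 115-164.

\bibitem[SW]{sw}
W. Sgobbi and P. Wong, The BNS invariants of the generalized solvable Baumslag-Solitar groups and of their finite index subgroups, arXiv:2110.14834.

\bibitem[TWh]{tw}
J. Taback and K. Whyte, The large scale geometry of some metabelian groups, {\it Michigan Math. J.}, Vol. 52 (2004), 205-218, arXiv:math/0301178.

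\bibitem[TWo]{two}
J. Taback and P. Wong, Twisted conjugacy and quasi-isometry invariance for generalized solvable Baumslag-Solitar groups, {\it J. London Math. Soc.} (2), Vol. 75 (2007), 705-717, arXiv:math/0601271.

\bibitem[Wh]{wh}
K. Whyte, The large scale geometry of the higher Baumslag-Solitar groups, {\it Geom. Funct. Anal.}, Vol. 11 (2001), 1327-1343, arXiv:math/0405272.

\end{thebibliography}
\end{document}
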